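# A short proof of the Melnick–Neusser curvature vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnick and Neusser proved that a higher-order zero of an infinitesimal automorphism of a normal irreducible parabolic geometry, with simple model algebra, forces the Cartan curvature to vanish at that point and the harmonic curvature to vanish along a family of curves through it. We prove this by solving one linear ODE and proving one short algebraic lemma. The proof shows that the full curvature vanishes along the curves, and it does not use normality. A short additional argument gives flatness on an open set with the zero in its closure, as Melnick and Neusser conjectured.

## 1. Introduction

### Setting

Let $\mathfrak g=\mathfrak g_{-k}\oplus\dots\oplus\mathfrak g_k$ be a graded simple Lie algebra with $k\ge1$ and $\mathfrak g_k\neq0$. A complex simple algebra is regarded as a real simple one. Put
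$$\mathfrak g_-=\bigoplus_{i<0}\mathfrak g_i,\qquad \mathfrak p=\bigoplus_{i\ge0}\mathfrak g_i,\qquad \mathfrak p_+=\bigoplus_{i>0}\mathfrak g_i .$$
Let $(\pi:B\to M,\omega)$ be a smooth Cartan geometry of type $(\mathfrak g,P)$, where $M$ is connected and $P$ has Lie algebra $\mathfrak p$. It is *irreducible* if $k=1$. Write $\kappa$ for its curvature function. For $Y\in\mathfrak g$, let $\widetilde Y=\omega^{-1}(Y)$, and let $\exp(b,Y)$ be the image of $b\in B$ under the time-one flow of $\widetilde Y$.

An *infinitesimal automorphism* is a $P$-invariant vector field $\eta$ on $B$ with $\mathcal L_\eta\omega=0$. It need not be complete. It has a *higher-order zero* at $x_0=\pi(b_0)$ if its *isotropy* $Z=\omega_{b_0}(\eta)$ lies in $\mathfrak p_+$. For $k=1$ this means $Z\in\mathfrak g_k$.

For $Z\in\mathfrak g_k$, let $S(Z)$ be the set of all $X\in\mathfrak g$ such that, with $A=[Z,X]$,
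$$[A,Z]=2Z,\qquad [A,X]=-2X .$$
Note that $A\in\mathfrak p$, since $[\mathfrak g_k,\mathfrak g]\subset\mathfrak p$. Put $T(Z)=S(Z)\cap\mathfrak g_{-k}$. Let $\gamma_X(t)=\exp(b_0,tX)$, defined on its maximal interval $I_X$.

### Previous results

**Theorem** (Melnick–Neusser [MN, Theorem 1.1]). *Suppose that $k=1$, that the geometry is normal, and that $\eta\ne0$ has a higher-order zero at $x_0$. Then the harmonic curvature vanishes along all the curves $\pi\circ\gamma_X$ with $X\in T(Z)$, and the Cartan curvature vanishes at $x_0$.*

The proof in [MN, §3] builds on the holonomy-path method of Čap and Melnick [CM]. It uses seven propositions and a corollary. These give a polynomial form for the harmonic curvature along $\gamma_X$, the eigenspaces of $A$ on $\mathfrak g$ and on the curvature module, a description of $T(Z)$ as an orbit, and identities for the first two derivatives of $\kappa$. A three-step argument then eliminates the homogeneous components of the curvature in turn.

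I know of no earlier proof of the full statement that is simpler. Kruglikov and The [KT] later proved, for regular normal geometries of any depth, that symmetries are determined by their 1-jets at points of nonzero harmonic curvature. This gives another route to the vanishing of the harmonic curvature at $x_0$.

Melnick and Neusser conjectured that the geometry is in fact flat on an open set with $x_0$ in its closure [MN, Question 1]. Such flatness results are known in the following cases:

- projective structures [NO] and conformal structures [FM2];
- smoothly isolated zeros, almost Grassmannian structures of type $(2,n)$, and several other types of isotropy [CM, MN];
- various further classes, such as torsion-free and parabolic contact geometries, for symmetries with vanishing 1-jet [CM, KT].

For recent global results in the case of isolated fixed points, see [E].

### What is new

The main contribution is the proof, in Section 2, of the following statement. Neither normality nor regularity is assumed.

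**Theorem A.** *Let $\eta\neq0$ be an infinitesimal automorphism with $Z=\omega_{b_0}(\eta)\in\mathfrak g_k$. Then $\kappa(b_0)=0$, and $\kappa(\gamma_X(t))=0$ for all $X\in S(Z)$ and all $t\in I_X$.*

The harmonic curvature is a pointwise linear projection of $\kappa$. So the case $k=1$ contains the whole Melnick–Neusser theorem. We allow general $k$ because the proof is the same.

The new idea is to let $\kappa$ take values in the $\mathfrak g$-module $\Lambda^2\mathfrak g^*\otimes\mathfrak g$, on which $X$ acts, rather than in the $P$-module $\Lambda^2(\mathfrak g/\mathfrak p)^*\otimes\mathfrak g$. Invariance under $\eta$ then integrates to
$$\kappa(\gamma_X(t))=e^{-tX}\kappa(b_0).$$
Since the curvature is horizontal, this formula can hold for all $X\in S(Z)$ only if $\kappa(b_0)=0$. No holonomy paths, harmonic theory, Bianchi identity or decomposition of the curvature are needed.

Section 3, which is not needed for Theorem A, uses the same formula to prove the conjecture for simple $\mathfrak g$.

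**Theorem B.** *Under the hypotheses of Theorem A, the set $T(Z)$ is nonempty, and for every $X\in T(Z)$ the geometry is flat on an open neighbourhood of $\pi(\gamma_X(I_X\setminus\{0\}))$. In particular, it is flat on an open set with $x_0$ in its closure.*

## 2. Proof of Theorem A

### Standard facts

The curvature function $\kappa:B\to\mathbb V:=\Lambda^2\mathfrak g^*\otimes\mathfrak g$ is defined by $\kappa(U,V)=d\omega(\widetilde U,\widetilde V)+[U,V]$. The algebra $\mathfrak g$ acts on $\mathbb V$ in the usual way:
$$(Y\phi)(U,V)=[Y,\phi(U,V)]-\phi([Y,U],V)-\phi(U,[Y,V]).$$
The curvature of any Cartan geometry is horizontal, equivariant, and invariant under automorphisms [CS, §1.5]. That is, for $U\in\mathfrak p$,
$$\kappa(U,\cdot)=0,\qquad d\kappa(\widetilde U)=-U\kappa,\qquad d\kappa(\eta)=0. \tag{1}$$

Put $u=\omega(\eta):B\to\mathfrak g$. Cartan's formula $0=\mathcal L_\eta\omega=du+\iota_\eta d\omega$ gives
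$$du(\widetilde Y)=\kappa(Y,u)-[Y,u]\qquad(Y\in\mathfrak g). \tag{2}$$
Along each curve $t\mapsto\exp(b,tY)$ this is a homogeneous linear ODE for $u$. Hence the zero set of $u$ is open, as well as closed and $P$-invariant. Since $M$ is connected and $\eta\ne0$, we get $Z\ne0$.

From algebra we use three textbook facts (see [B]).

- *Jacobson–Morozov.* Every nonzero nilpotent element of a real semisimple Lie algebra lies in an $\mathfrak{sl}_2$-triple as its nilpositive element. Thus $S(Z)\neq\emptyset$.
- *Representations of $\mathfrak{sl}_2$.* Every finite-dimensional module over a triple $(Z,A,X)$ equals $\ker Z\oplus\operatorname{im}X$.
- *Poincaré–Birkhoff–Witt.* If $\mathfrak g$ is the sum of subalgebras $\mathfrak a$ and $\mathfrak b$, then the enveloping algebras satisfy $\mathcal U(\mathfrak g)=\mathcal U(\mathfrak a)\,\mathcal U(\mathfrak b)$.

### The curvature along the curves

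In the next two lemmas, $X\in S(Z)$ and $A=[Z,X]$. The $\mathfrak{sl}_2$ relations give
$$e^{-t\operatorname{ad}X}Z=Z+tA-t^2X. \tag{3}$$

**Lemma 1.** *The curve $c=\gamma_X$ satisfies*
$$\eta(c(t))=\widetilde Z+t\widetilde A-t^2c'(t). \tag{4}$$

*Proof.* By (2), the function $v=u\circ\gamma_X$ solves the linear initial value problem
$$v'=\kappa_{\gamma_X(t)}(X,v)-[X,v],\qquad v(0)=Z.$$
The function (3) also solves it, because it takes values in $\mathfrak p+\mathbb RX$, on which $\kappa(X,\cdot)$ vanishes. So the two functions agree. Since $\gamma_X'=\widetilde X$, this is (4). ∎

**Lemma 2.** *Let $c:I\to B$ be a smooth curve satisfying (4) on an open interval $I\ni0$. Then $\kappa(c(t))=e^{-tX}\kappa(c(0))$ for all $t\in I$.*

*Proof.* Put $f=\kappa\circ c$. Applying $d\kappa$ to (4) and using (1) gives
$$t^2f'=-(Z+tA)f .$$
By (3), $Z+tA-t^2X=e^{-tX}Ze^{tX}$ as operators on $\mathbb V$. Hence $F=e^{tX}f$ satisfies
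$$t^2F'=-e^{tX}(Z+tA-t^2X)f=-ZF .$$
On each side of $0$ we therefore have $F(t)=e^{Z/t}\phi$ for a constant $\phi\in\mathbb V$. The element $Z$ has positive degree, so it acts nilpotently on $\mathbb V$, and $e^{Z/t}\phi$ is a polynomial in $1/t$. It has the finite limit $F(0)$ as $t\to0$, so it is constant. Thus $F\equiv F(0)=\kappa(c(0))$. ∎

### The algebraic lemma

**Lemma 3.** *Let $0\ne Z\in\mathfrak g_k$. Then $T(Z)\neq\emptyset$, and the subspaces $[X,\mathfrak p]$ with $X\in S(Z)$ span $\mathfrak g$.*

*Proof.* Let $Y$ be the $\mathfrak g_{-k}$-component of an element of $S(Z)$, and put $A=[Z,Y]\in\mathfrak g_0$. Comparing degrees gives $[A,Z]=2Z$. It follows that $X=-\frac12[A,Y]\in\mathfrak g_{-k}$ satisfies $[Z,X]=A$. Applying $\operatorname{ad}Z$ to $[X,Y]=0$ gives $[A,X]=[A,Y]=-2X$. So $X\in T(Z)$. Fix this $X$.

Let $N$ be the span in the statement, and let $L=N\cap\mathfrak g_{-k}$. Then $L$ contains $[X,\mathfrak g_0]$, and in particular $[X,A]=2X\neq0$. If $W\in\mathfrak p$ commutes with $Z$, then $e^{t\operatorname{ad}W}$ preserves both $S(Z)$ and $\mathfrak p$, so it preserves $N$. Therefore
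$$[W,N]\subset N\qquad\text{for all }W\in\mathfrak p\cap\ker\operatorname{ad}Z. \tag{5}$$

The degree-zero part of $\mathfrak g=\ker\operatorname{ad}Z\oplus\operatorname{im}\operatorname{ad}X$ reads
$$\mathfrak g_0=(\mathfrak g_0\cap\ker\operatorname{ad}Z)\oplus[X,\mathfrak g_k].$$
The first summand preserves $L$ by (5). So does the second, because $[X,L]=0$ gives
$$[[X,\mathfrak g_k],L]=[X,[\mathfrak g_k,L]]\subset[X,\mathfrak g_0]\subset L .$$
Also $[\mathfrak g_-,L]=0$. Thus $L$ is stable under $\mathfrak g_-\oplus\mathfrak g_0$, and the ideal it generates is $\mathcal U(\mathfrak p_+)L$. Since $\mathfrak p_+$ commutes with $Z$, this nonzero ideal lies in $N$ by (5). As $\mathfrak g$ is simple, $N=\mathfrak g$. ∎

### Conclusion

Put $\kappa_0=\kappa(b_0)$ and let $X\in S(Z)$. By Lemmas 1 and 2,
$$\kappa(\gamma_X(t))=e^{-tX}\kappa_0\qquad(t\in I_X). \tag{6}$$
Evaluate both sides on $U\in\mathfrak p$ and $V\in\mathfrak g$. The left side vanishes for all $t$ by horizontality. Differentiating at $t=0$ and using $\kappa_0(U,\cdot)=0$, we get
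$$0=-(X\kappa_0)(U,V)=\kappa_0([X,U],V).$$
By Lemma 3, the elements $[X,U]$ span $\mathfrak g$, so $\kappa_0=0$. Now (6) shows that $\kappa$ vanishes along every $\gamma_X$. This proves Theorem A, and with it the Melnick–Neusser theorem. ∎

*Credits.* Equation (2) is standard; see [C]. Lemma 1 is the infinitesimal form of the flow formula in [NO, FM1, CM]. The idea of varying $X$ and using simplicity to obtain a spanning statement comes from [MN, Corollary 3.5], which Lemma 3 replaces.

## 3. Flatness on an open set

We deform $\gamma_X$ through curves that still satisfy (4). Sweeping out an open set by curves issuing from nearby zeros is also the strategy of [MN, Proposition 4.5]. The gain here is that Lemma 2 is not restricted to exponential curves.

*Proof of Theorem B.* By Lemma 3, $T(Z)\ne\emptyset$. Fix $X\in T(Z)$ and $0\neq s\in I_X$. Choose an open interval $I$ containing $0$ and $s$, with compact closure in $I_X$. Let $\mathfrak z$ be the centralizer of $Z$ in $\mathfrak g$. For $W\in\mathfrak z$, put $W_t=e^{-t\operatorname{ad}X}W$. For all sufficiently small $W$, the curve
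$$c_W(t)=\exp(\gamma_X(t),W_t)$$
is defined on all of $I$.

*Step 1: $\kappa$ vanishes along $c_W$.* At any point $(b,Y)$ of its domain, the map $\exp$ satisfies
$$d\exp(\eta,0)=\eta,\qquad d\exp(\widetilde U,-[U,Y])=\widetilde U\quad(U\in\mathfrak p). \tag{7}$$
The first identity holds because $\eta$ commutes with $\widetilde Y$. The second is the derivative at $p=1$ of $\exp(bp,\operatorname{Ad}(p^{-1})Y)=\exp(b,Y)p$.

Put $U_t=Z+tA\in\mathfrak p$. Since $W$ commutes with $Z$, equation (3) shows that $W_t$ commutes with $U_t-t^2X$. Hence
$$t^2\tfrac{d}{dt}W_t=-t^2[X,W_t]=-[U_t,W_t].$$
Lemma 1 gives $t^2\gamma_X'=\widetilde{U_t}-\eta$. By the chain rule and (7),
$$t^2c_W'=d\exp\big(\widetilde{U_t}-\eta,\,-[U_t,W_t]\big)=\widetilde{U_t}-\eta .$$
So $c_W$ satisfies (4). At $t=0$ this says that $\omega(\eta)=Z$ at the point $c_W(0)$. Theorem A, applied at that point, gives $\kappa(c_W(0))=0$. Lemma 2 then gives $\kappa\circ c_W\equiv0$.

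*Step 2: the points $\pi(c_W(s))$ cover a neighbourhood of $\pi(\gamma_X(s))$.* Use $\omega$ at $\gamma_X(s)$ to identify the tangent space of $M$ with $\mathfrak g/\mathfrak p$. The differential of $W\mapsto\pi(c_W(s))$ at $W=0$ is then $W\mapsto W_s+\mathfrak p$. It suffices to show that this map is onto.

As $W$ ranges over $\mathfrak z$, the element $W_s$ ranges over the centralizer of
$$e^{-s\operatorname{ad}X}Z=Z+sA-s^2X=-s^2\,e^{-\frac1s\operatorname{ad}Z}X .$$
Every $Y\in\mathfrak g_-$ commutes with $X\in\mathfrak g_{-k}$, so this centralizer contains $e^{-\frac1s\operatorname{ad}Z}Y$. That element is congruent to $Y$ modulo $\mathfrak p$, because $[Z,\mathfrak g]\subset\mathfrak p$. Hence the differential is onto.

By Steps 1 and 2 and the $P$-equivariance of $\kappa$, the curvature vanishes over a neighbourhood of $\pi(\gamma_X(s))$. These points tend to $x_0$ as $s\to0$. ∎

Theorem B also answers [MN, Question 3] for simple $\mathfrak g$.

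**Corollary C.** *Suppose the zero set of the curvature has empty interior, as it does for a non-flat real-analytic geometry. Then an infinitesimal automorphism is determined by the 1-jet, at any one point, of the vector field it induces on $M$.*

*Proof.* By linearity, it suffices to show that $\eta=0$ if this 1-jet vanishes at $x_0$. In that case $Z\in\mathfrak p$. The differential of the flow on $T_{x_0}M\cong\mathfrak g/\mathfrak p$ is induced by $\operatorname{Ad}(e^{tZ})$ and is trivial, so $[Z,\mathfrak g]\subset\mathfrak p$. Since $\mathfrak p_+$ is orthogonal to $\mathfrak p$ for the Killing form, invariance and nondegeneracy of that form give $[Z,\mathfrak p_+]=0$.

The centralizer of $\mathfrak p_+$ is graded, and its degree-$j$ part $C_j$ is stable under $\mathfrak p$. The ideal generated by $C_j$ is therefore $\mathcal U(\mathfrak g_-)C_j$, which lies in degrees at most $j$. By simplicity, $C_j=0$ for $j<k$. Thus $Z\in\mathfrak g_k$. If $\eta$ were nonzero, Theorem B would give a nonempty flat open set, contrary to the hypothesis. ∎

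**Sharpness.** Simplicity of $\mathfrak g$ cannot be dropped. The product of a flat model with a nowhere flat geometry has nowhere vanishing curvature, yet it inherits symmetries with vanishing 1-jet from the first factor. Also, Theorem B cannot be improved to flatness on a neighbourhood of $x_0$, by the smooth Lorentzian example of Frances [F, §6].

## References

Numbering in [MN] follows the arXiv version.

- **[B]** N. Bourbaki, *Lie Groups and Lie Algebras*, Springer. Chapter I, §2, and Chapter VIII, §§1 and 11.
- **[C]** A. Čap, Infinitesimal automorphisms and deformations of parabolic geometries, *J. Eur. Math. Soc.* 10 (2008), 415–437.
- **[CM]** A. Čap and K. Melnick, Essential Killing fields of parabolic geometries, *Indiana Univ. Math. J.* 62 (2013), 1917–1953. arXiv:1208.5510.
- **[CS]** A. Čap and J. Slovák, *Parabolic Geometries I: Background and General Theory*, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.
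- **[E]** J. W. Erickson, Holonomy of parabolic geometries near isolated higher-order fixed points, *SIGMA* 22 (2026), 084. arXiv:2406.05497.
- **[F]** C. Frances, Causal conformal vector fields, and singularities of twistor spinors, *Ann. Global Anal. Geom.* 32 (2007), 277–295.
- **[FM1]** C. Frances and K. Melnick, Conformal actions of nilpotent groups on pseudo-Riemannian manifolds, *Duke Math. J.* 153 (2010), 511–550.
- **[FM2]** C. Frances and K. Melnick, Formes normales pour les champs conformes pseudo-riemanniens, *Bull. Soc. Math. France* 141 (2013), 377–421.
- **[KT]** B. Kruglikov and D. The, Jet-determination of symmetries of parabolic geometries, *Math. Ann.* 371 (2018), 1575–1613. arXiv:1604.07149.
- **[MN]** K. Melnick and K. Neusser, Strongly essential flows on irreducible parabolic geometries, *Trans. Amer. Math. Soc.* 368 (2016), 8079–8110. arXiv:1410.4647.
- **[NO]** T. Nagano and T. Ochiai, On compact Riemannian manifolds admitting essential projective transformations, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 33 (1986), 233–246.
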